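\documentclass{article}
\usepackage[colorlinks]{hyperref}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}

\begin{document}
\title{Recurrence coefficients for discrete hypergeometric weights and higher order Painlev\'e systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider orthogonal polynomials for the weights
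$\frac{(\alpha_1)_k\cdots(\alpha_p)_k}{(\beta_1)_k\cdots(\beta_q)_k}\frac{t^k}{k!}$,
$p\le q+1$, on $\N$ and on unions of shifted lattices. Their recurrence coefficients are expressed through solutions of the Fuji--Suzuki--Tsuda system of order $2q$ or of one of its degenerations. On $\N$ we find, for all values of the parameters, the least order of an algebraic differential equation for $a_n^2$ or $b_n$ that depends polynomially on $n$. It equals $2q$ precisely when no $\alpha_i-\beta_j$ is an integer. For $t^k/(k!)^3$ the order is four, and no $b_n$ can be written algebraically in terms of a solution of one of the six Painlev\'e equations. This answers a question of Filipuk and Van Assche.
\end{abstract}

\section{Introduction}

This paper is about the differential equations satisfied by the recurrence coefficients of discrete orthogonal polynomials whose moments are generalized hypergeometric functions. Filipuk and Van Assche \cite{FVA} found the fifth Painlev\'e equation for the weight $t^k/((\beta)_k k!)$. They asked whether weights such as $t^k/(k!)^3$ still lead to Painlev\'e equations or require equations of higher order. We answer this for every hypergeometric weight with support $\N=\{0,1,2,\ldots\}$. Theorem \ref{thm:system} identifies the differential system, and Theorem \ref{thm:order}, our main result, gives the lowest possible order.

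The rest of the introduction recalls the weights, the earlier results and the Fuji--Suzuki--Tsuda system. In Section 2 we obtain this system and its B\"acklund transformation from a closed chain of Christoffel transformations. We then prove matching upper and lower bounds for the order, and we end with the initial conditions and the other lattices.

\subsection{Orthogonal polynomials for hypergeometric weights}

Let $p,q\in\N$ with $p\le q+1$, and let $\alpha_1,\ldots,\alpha_p,\beta_1,\ldots,\beta_q\in\CC\setminus(-\N)$. Take $t>0$, with $t<1$ if $p=q+1$, and put
\begin{equation}\label{weight}
w(x)=\frac{g(x)\,t^x}{\Gamma(x+1)},\qquad
g(x)=\frac{\Gamma(x+\alpha_1)\cdots\Gamma(x+\alpha_p)}{\Gamma(x+\beta_1)\cdots\Gamma(x+\beta_q)}.
\end{equation}
Up to a constant, $w(k)$ is the $k$th term of the series ${}_pF_q$. We use the notation
\[
r=q+1-p,\quad e_0=0,\quad e_j=1-\beta_j\ \ (1\le j\le q),\quad c_j=1-\alpha_{j-r+1}\ \ (r\le j\le q),
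\]
in which the Pearson equation reads
\begin{equation}\label{Pearson}
\rho(x)w(x)=t\,w(x-1),\qquad
\rho(x)=\frac{x\,g(x-1)}{g(x)}=\frac{\prod_{j=0}^q(x-e_j)}{\prod_{j=r}^q(x-c_j)}.
\end{equation}

On the \emph{lattice} $\N$ the measure $\mu$ has mass $w(k)$ at $k$. If the $e_j$ are distinct modulo $\Z$ and no $e_j+\alpha_i$ is an integer, we also consider \emph{multi-lattices}. There $\mu$ has mass $s_jw(e_j+k)$ at $e_j+k$ for $k\in\N$ and $0\le j\le q$, with constants $s_j$ that are not all zero. For $q=1$ these are the shifted lattice and the bi-lattice of Smet and Van Assche \cite{SVA}.

The Hankel determinants of the moments are given by Heine's formula
\begin{equation}\label{Heine}
\tau_n=\sum_{\{k_1,\ldots,k_n\}}\ \prod_{i<j}(k_i-k_j)^2\prod_i\mu(\{k_i\}),
\end{equation}
a sum over sets of $n$ atoms. Order the atoms by real part and then by imaginary part. The first $n$ atoms give a power of $t$ that occurs only once in (\ref{Heine}), so $\tau_n\not\equiv0$. The same holds after multiplying $\mu$ by a non-zero rational function of $x$ with no pole at an atom. Hence the monic orthogonal polynomials exist, with coefficients meromorphic in $t$, and positivity will not be needed. They satisfy
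\[
xP_n=P_{n+1}+b_nP_n+a_n^2P_{n-1},\qquad h_n=\int P_n^2\,d\mu=\frac{\tau_{n+1}}{\tau_n},\qquad a_n^2=\frac{h_n}{h_{n-1}}.
\]

\begin{theorem}{\rm\cite[Th.~2.1]{FVA}}\label{thm:FVA}
For $p=0$, $q=1$, $\beta_1=\beta$, the differential equation for $b_n(t)$ is reduced by
\[
b_n=\frac{1+n+(\beta-3n-2)y+(1+2n-\beta)y^2+ty'}{2y(y-1)}
\]
to the fifth Painlev\'e equation with parameters $((\beta-1)^2/2,-(n+1)^2/2,2,0)$.
\end{theorem}

This case of P$_{\rm V}$ is equivalent to P$_{\rm III}$; see also \cite{Clarkson} and the recent account \cite{Hounkonnou}. The other weights with $q=1$ lead to P$_{\rm V}$ for $p=1$ \cite{BFVA,FVAMeixner} and to P$_{\rm VI}$ for $p=2$ \cite{FVAVI,DFS}. Dominici and Marcell\'an \cite{DM} classified the discrete semiclassical weights of class two. For general $p$ and $q$, Ma\~nas, Fern\'andez-Irisarri and Gonz\'alez-Hern\'andez \cite{MFG} obtained structure relations, Wronskian formulas and Toda equations, and Ma\~nas \cite{Manas} described the contiguity relations as Christoffel and Geronimus transformations. We know of no earlier identification of the Painlev\'e system for $q\ge2$, and of no lower bound for its order.

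\subsection{The Fuji--Suzuki--Tsuda system and its degenerations}

Write $\vt=t\,d/dt$. For variables $x_j,y_j$, $0\le j\le q$, put $z_j=x_jy_j$ and
\[
(\chi_j,E_j)=\begin{cases}(0,\ x_j),& j<r,\\ (1,\ x_j(z_j+e_j-c_j)),& j\ge r.\end{cases}
\]
Define $u_j$ and $v_j$ as the unique solution of the linear equations
\begin{equation}\label{uv}
u_j=E_j+\chi_ju_{j+1},\quad v_{j+1}=y_j+\chi_jv_j,\quad u_{q+1}=tu_0,\quad v_{q+1}=v_0/t.
\end{equation}
The system in question is
\begin{equation}\label{FST}
\vt x_j=\frac{\partial H}{\partial y_j},\quad \vt y_j=-\frac{\partial H}{\partial x_j},\qquad
H=\sum_{j=0}^q\Bigl(\frac{z_j^2}{2}+e_jz_j\Bigr)+\sum_{j=0}^q u_{j+1}y_j.
\end{equation}
The last sum equals
\[
\sum_{j=0}^{r-2}x_{j+1}y_j+\sum_{j=r-1}^q\Bigl(tx_0+\sum_{i>j}E_i\Bigr)y_j
\qquad\text{or}\qquad
\sum_{i>j}E_iy_j+\frac{t}{1-t}\sum_{i,j}E_iy_j,
\]
according as $r\ge1$ or $r=0$. For $r=0$ this is the symmetric form of the isomonodromic system of Fuji, Suzuki and Tsuda \cite{FS,Suzuki,Tsuda}. For $r\ge1$ it is Suzuki's degeneration ${}_p\mathcal H_q$ \cite[Section 4]{Suzuki}. (His normalization $e_q=0$ is reached by multiplying $x_j$ by $t^{-e_q}$ and $y_j$ by $t^{e_q}$.)

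The sum $\sum z_j$ is a first integral. On the level $\sum z_j=n$ the variables
\begin{equation}\label{reduced}
X_j=x_j/x_0,\qquad Y_j=x_0y_j,\qquad 1\le j\le q,
\end{equation}
satisfy a polynomial Hamiltonian system of order $2q$. Its Hamiltonian is $H$ with $x_0=1$ and $y_0=n-\sum X_jY_j$. For $q=1$ and $p=0,1,2$ one gets P$_{\rm III}$, P$_{\rm V}$, P$_{\rm VI}$ respectively \cite{Suzuki}.

\subsection{The hypergeometric differential equation}

By (\ref{Pearson}) the total mass $f=\int d\mu$ satisfies
\begin{equation}\label{hyp}
\prod_{j=0}^q(\vt-e_j)f=t\prod_{i=1}^p(\vt+\alpha_i)f.
\end{equation}
Let $\cV$ be the solution space, $G\subset GL(\cV)$ the differential Galois group over $\CC(t)$, and $G^0$ its identity component. The following part of the classification by Katz and Gabber is used only in Section \ref{sec:initial}.

\begin{theorem}{\rm\cite[Th.~3.6]{Katz}}\label{thm:Katz}
Let $p\le q$ and suppose that no $e_j+\alpha_i$ is an integer. Suppose also that there is no integer $m\ge2$ for which both multisets $\{e_j\}$ and $\{\alpha_i\}$, taken modulo $\Z$, are invariant under adding $1/m$. Then $G^0$ acts irreducibly on $\cV$. If moreover $q+1-p$ is odd, then $G\supset SL(\cV)$.
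\end{theorem}

\section{Main results}

We first derive the differential system and then determine how far its order can be lowered.

\subsection{The Toda system and Christoffel transformations}\label{sec:Toda}

Our measures depend on $t$ only through the factor $t^x$. Writing $P_n=x^n-S_nx^{n-1}+\cdots$, we therefore have the standard relations (see \cite{FVA,Clarkson})
\begin{gather}
S_n=\vt\log\tau_n,\qquad b_n=\vt\log h_n,\qquad a_n^2=\vt^2\log\tau_n,\label{tau}\\
\vt a_n^2=a_n^2(b_n-b_{n-1}),\qquad \vt b_n=a_{n+1}^2-a_n^2.\label{Toda}
\end{gather}
For $n\ge1$ we attach to a measure the pair $(u,v)=(h_n,1/h_{n-1})$, so that $a_n^2=uv$ and $b_n=\vt\log u$. By (\ref{Toda}) the step $n\to n+1$ is
\[
T(u,v)=\bigl(u(uv+\vt^2\log u),\ 1/u\bigr).
\]
For two pairs of functions, $(u,v)\xrightarrow{e}(\tilde u,\tilde v)$ will mean
\begin{equation}\label{arrow}
\vt u=\tilde u+(e+u\tilde v)u,\qquad \vt\tilde v=-v-(e+u\tilde v)\tilde v.
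\end{equation}
The next lemma is a form of the known link between Christoffel transformations and the discrete time Toda lattice \cite{SZ}.

\begin{lemma}\label{lem:Chr}
{\rm(i)} If $\tilde\mu=(x-e)\mu$, then $(u,v)\xrightarrow{e}(\tilde u,\tilde v)$ and $\tilde S_n-S_n=u\tilde v$.

{\rm(ii)} The pairs of the measures $(x-e)^i(x-e')^j\mu$, $i,j\in\{0,1\}$, satisfy
\begin{equation}\label{square}
\begin{aligned}
(u_{10}-u_{01})(1-u_{00}v_{11})&=(e'-e)u_{00},\\
(v_{10}-v_{01})(1-u_{00}v_{11})&=(e-e')v_{11}.
\end{aligned}
\end{equation}

{\rm(iii)} For any functions with $u\tilde u\not\equiv0$, relation (\ref{arrow}) implies $T(u,v)\xrightarrow{e}T(\tilde u,\tilde v)$. In this step the product $u\tilde v$ increases by $\vt\log(\tilde u/u)$.
\end{lemma}

\begin{proof}
(i) Orthogonality gives
\[
P_n=\tilde P_n+\frac{h_n}{\tilde h_{n-1}}\tilde P_{n-1},\qquad (x-e)\tilde P_n=P_{n+1}+\frac{\tilde h_n}{h_n}P_n.
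\]
Hence $\tilde S_n-S_n=h_n/\tilde h_{n-1}$ and $S_{n+1}-\tilde S_n=e+\tilde h_n/h_n$. Insert these in $\vt\log h_n=S_{n+1}-S_n$ and $\vt\log\tilde h_{n-1}=\tilde S_n-\tilde S_{n-1}$.

(ii) Computing $\vt u_{00}$ and the total increment of $S_n$ in two ways, we get
\[
u_{10}-u_{01}+u_{00}^2(v_{10}-v_{01})=(e'-e)u_{00},\qquad
u_{00}(v_{10}-v_{01})=-(u_{10}-u_{01})v_{11}.
\]
These give (\ref{square}).

(iii) Let $U,\tilde U$ be the first entries of the new pairs, and put $A=u\tilde v$, $B=\tilde u/u$, $A_1=U/\tilde u$. By (\ref{arrow}), $\vt\log u=e+A+B$ and $\vt A=AB-uv$. Thus $A_1B=U/u=AB+\vt B$, that is, $A_1=A+\vt\log B$. It follows that $\vt\log\tilde u=e+A_1+B$, which is the second of the required equations. Next, $\tilde U/\tilde u=AB+\vt B+\vt A_1=A_1B+\vt A_1$. Therefore $\tilde U/U=B+\vt\log A_1=\vt\log U-e-A_1$, which is the first.
\end{proof}

\subsection{Relation to the Fuji--Suzuki--Tsuda system}\label{sec:system}

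We read the Pearson equation as the closing condition of a chain of transformations, following the idea of periodic dressing chains \cite{Adler}. Put
\[
\mu_0=\mu,\qquad
\mu_j^\circ=\begin{cases}\mu_j,&j<r,\\ \mu_j/(x-c_j),&j\ge r,\end{cases}\qquad
\mu_{j+1}=(x-e_j)\mu_j^\circ.
\]
Let $(u_j,v_j)$ be the pair of $\mu_j$, let $(x_j,v_j^\circ)$ be the pair of $\mu_j^\circ$, and set $y_j=v_{j+1}-\chi_jv_j$. The point $c_j$ is an atom of $\mu_j$ only if $j=r=0$ and $\alpha_1=1$. In that case we take the limit $\alpha_1\to1$ in all formulas; by (\ref{Heine}), $x_0$ tends to $h_{n-1}(x\mu)$.

By (\ref{Pearson}), $\mu_{q+1}$ is $t$ times the translate of $\mu$ by $1$. Hence $u_{q+1}=tu_0$, $v_{q+1}=v_0/t$ and $S_n(\mu_{q+1})=S_n(\mu)+n$. Lemma \ref{lem:Chr}(i) gives $S_n(\mu_{j+1})-S_n(\mu_j)=z_j$, so $\sum z_j=n$. It also gives
\begin{equation}\label{chain}
(x_j,v_j^\circ)\xrightarrow{e_j}(u_{j+1},v_{j+1}),\qquad
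\begin{cases}(x_j,v_j^\circ)=(u_j,v_j),&j<r,\\ (x_j,v_j^\circ)\xrightarrow{c_j}(u_j,v_j),&j\ge r.\end{cases}
\end{equation}
For $j\ge r$ we subtract the equations of the two arrows, which eliminates $v_j^\circ$. For every $j$ the outcome is $u_j=E_j+\chi_ju_{j+1}$ together with
\begin{equation}\label{motion}
\vt x_j=(e_j+z_j)x_j+u_{j+1}+v_j\frac{\partial E_j}{\partial y_j},\qquad
\vt y_j=-(e_j+z_j)y_j-v_j\frac{\partial E_j}{\partial x_j}.
\end{equation}
In particular (\ref{uv}) holds. Since $u_{q+1}v_{q+1}=u_0v_0$, we have
\[
\sum_ju_{j+1}y_j=\sum_j(u_j-\chi_ju_{j+1})v_j=\sum_jE_jv_j.
\]
As a bilinear form in $E$ and $y$, this sum has derivative $v_j$ with respect to $E_j$ and $u_{j+1}$ with respect to $y_j$. So (\ref{motion}) is the system (\ref{FST}).

Conversely, any solution of (\ref{FST}) satisfies (\ref{chain}) if we define $v_j^\circ=-\vt v_{j+1}-(e_j+x_jv_{j+1})v_{j+1}$. Suppose that no $x_j$ or $u_j$ vanishes identically, and apply $T$ to all the pairs. This preserves the closing conditions, and by Lemma \ref{lem:Chr}(iii) it preserves (\ref{chain}). It increases $\sum z_j$ by $\vt\log(u_{q+1}/u_0)=1$. The new variables are rational in $t$ and the old ones, because (\ref{FST}) removes all derivatives. We have proved the following.

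\begin{theorem}\label{thm:system}
On the lattice $\N$ and on every multi-lattice, for each $n\ge1$, the functions $x_j,y_j$ defined above solve (\ref{FST}) with $\sum x_jy_j=n$, and
\[
a_n^2=u_0v_0,\qquad b_n=\vt\log u_0,
\]
with $u_0,v_0$ given by (\ref{uv}). Thus $a_n^2$ and $b_n$ are rational functions of $n$, $t$ and the $2q$ variables (\ref{reduced}). The step $n\to n+1$ is the B\"acklund transformation of (\ref{FST}) induced by $T$.
\end{theorem}

\noindent{\bf Example.} For the weight $t^k/(k!)^3$, with $z_0=n-X_1Y_1-X_2Y_2$,
\[
H=\tfrac12\bigl(z_0^2+X_1^2Y_1^2+X_2^2Y_2^2\bigr)+X_1z_0+X_2Y_1+tY_2,\qquad a_n^2=tY_2,\quad b_n=X_1+z_0.
\]

\begin{remark}
In the setting of Theorem \ref{thm:FVA} we get $a_n^2=tY$, $b_n=n+X(1-Y)$ and
\[
H=X^2Y(Y-1)-(n+\beta-1)XY+nX+tY+n^2/2.
\]
Then $-X/\sqrt t$, as a function of $2\sqrt t$, solves P$_{\rm III}$ with parameters $2(n+1-\beta)$, $-2(n+\beta)$, $1$, $-1$, in agreement with \cite[Section 2.2]{FVA}.
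\end{remark}

\subsection{The least order of a differential equation}

From here through Section \ref{sec:exc} the lattice is $\N$, and $\psi_n$ stands for either $a_n^2$ or $b_n$. A \emph{relation of order $N$} is an identity in $t$ of the form
\begin{equation}\label{relation}
F(n,t,\psi_n,\vt\psi_n,\ldots,\vt^N\psi_n)=0,
\end{equation}
where $F$ is a non-zero complex polynomial in $N+3$ variables.

For a class $C\in\CC/\Z$, let $m_C^+$ be the largest order of a zero of $g$ on $C$, and $m_C^-$ the largest order of a pole of $g$ on $C$. Each is $0$ if there is no such point. Define
\begin{equation}\label{d}
d=q-p+\sum_{C\in\CC/\Z}(m_C^++m_C^-).
\end{equation}

\begin{theorem}\label{thm:order}
For all parameters $\alpha_i,\beta_j\notin-\N$, each of $a_n^2$ and $b_n$ satisfies a relation of order $d$ that holds for every $n\ge1$. Neither of them satisfies a relation of lower order for infinitely many $n$.
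\end{theorem}

The number $d$ is computed from
\[
\ord_xg=\#\{j:x+\beta_j\in-\N\}-\#\{i:x+\alpha_i\in-\N\}.
\]
This shows that $d\le2q$, with equality if and only if no $\alpha_i-\beta_j$ is an integer. Far to the right in $C$ the order of $g$ is $0$. Far to the left it has a constant value $m_C$, and $\sum m_C=q-p$. We call the weight \emph{exceptional} if $g$ vanishes at every negative integer. This forces some $\beta_j$ to be $1$, and $t^k/(k!)^3$ is an example.

\begin{corollary}\label{cor}
Suppose that, for all large $n$, $a_n^2$ and $b_n$ are fixed rational functions of $n$, $t$ and a vector $\xi_n(t)$ with $m$ components. If $\xi_n'$, or $\xi_{n+1}$, is a fixed rational function of $n,t,\xi_n$, then $m\ge d$. The dependence on $t$ may also be algebraic.
\end{corollary}

\begin{proof}
In the first case $b_n,\ldots,\vt^mb_n$ are $m+1$ rational functions of $m$ variables. In the second case the same holds for $b_{n+m},\ldots,\vt^mb_{n+m}$, by (\ref{Toda}). Such functions are algebraically dependent over $\CC(n,t)$, which gives a relation of order $m$.
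\end{proof}

The next three subsections prove Theorem \ref{thm:order}.

\subsection{The upper bound}\label{sec:upper}

We work with sequences, indexed by $n\ge1$, of Laurent series in $t$. For a finite family $\xi$ of sequences, let $K(\xi)$ be the ring of sequences $A(n,t,\xi)/B(n,t,\xi)$, where $A,B$ are complex polynomials and the denominator is non-zero for every $n$. Call $\xi$ \emph{closed} if $\vt$ maps its members into $K(\xi)$. Then $K(\xi)$ is stable under $\vt$.

\begin{proposition}\label{prop:upper}
There is a closed family $\xi$ of at most $d$ sequences such that $K(\xi)$ contains the recurrence coefficients of the weights $w(x)$ and $xw(x)$.
\end{proposition}

The first assertion of Theorem \ref{thm:order} follows, since $d+1$ rational functions of at most $d$ variables are algebraically dependent.

\begin{proof}
\emph{Step 1: a reference weight.} Choose $\gamma_C\in-C$ for each class, with $\gamma_\Z=2$, and put $g^*(x)=\prod_C\Gamma(x+\gamma_C)^{-m_C}$. If $w$ is exceptional, then $m_\Z\ge1$, and we replace one factor $1/\Gamma(x+2)$ by $1/\Gamma(x+1)$. Stars will mark the objects attached to $g^*$. We have $q^*-p^*=q-p$ and $2q^*=\sum(|m_C|+m_C)$, and $g/g^*$ is rational. Start with the closed family $\xi$ of the $2q^*$ variables (\ref{reduced}) for $\mu^*$, and let $x_0$ refer to $\mu^*$.

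Call $R$ \emph{admissible} if it is a quotient of monic polynomials in $x$ and has no pole on $\N$. Two admissible functions are \emph{adjacent} if their quotient is $(x-e)^{\pm1}$ for some $e$. Call an admissible $R$ \emph{good} if the pair $(u,v)$ of $R\mu^*$ satisfies $u/x_0,\ x_0v\in K(\xi)$. Since $\vt\log x_0\in K(\xi)$, equations (\ref{arrow}) and (\ref{square}) have coefficients in $K(\xi)$ when written for these normalized pairs. For the same reason the recurrence coefficients of $R\mu^*$ lie in $K(\xi)$ when $R$ is good.

Let $\cR$ be the connected component of $1$ in the graph of good functions. The chain of Section \ref{sec:system} is a path in $\cR$ from $1$ to $\rho^*$; its vertices are admissible because no $c_j^*$ is in $\N$. Steps 2 and 3 hold for every closed family containing the initial one.

\emph{Step 2: $\cR$ is a product of intervals.} Let $e\ne e'$. If three of the four functions $(x-e)^i(x-e')^jR$, $i,j\in\{0,1\}$, are good, then the fourth is admissible, and we claim that it is good. The right-hand sides of (\ref{square}) are non-zero for every $n$, hence so are all the factors on the left. If the missing corner is $10$ or $01$, then (\ref{square}) gives both of its entries. If it is $11$, then (\ref{square}) gives $v_{11}$ and (\ref{arrow}) gives $u_{11}$. If it is $00$, then (\ref{square}) gives $u_{00}$ and (\ref{arrow}) gives $v_{00}$.

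So in a path in $\cR$ two consecutive steps at different points can be interchanged. Given $R,R'\in\cR$ and $e\in\CC$, rearrange a path from $R$ to $R'$ so that the steps at $e$ come first. This shows that $R$ stays in $\cR$ when its order at $e$ is changed to $\ord_eR'$. Therefore
\[
\cR=\{R:\ \ord_xR\in J_x\text{ for all }x\in\CC\}
\]
for certain intervals $J_x\ni0$ of integers.

\emph{Step 3: translation.} The map $R(x)\mapsto R(x-1)\rho^*(x)$ is a bijection from the admissible functions of order $0$ at $-1$ onto those of order $\ord_0\rho^*\ge1$ at $0$. By (\ref{Pearson}) it replaces $R\mu^*$ by $t$ times its translate, and so $(u,v)$ by $(tu,v/t)$. Both it and its inverse preserve adjacency and goodness, and it sends $1$ to $\rho^*$. By Step 2 the two corresponding subsets of $\cR$ are connected, so they are mapped onto each other. Hence, for $x\ne0$,
\[
J_x=J_{x-1}+\ord_x\rho^*=J_{x-1}+\ord_{x-1}g^*-\ord_xg^*.
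\]
Thus $I_C=J_x+\ord_xg^*$ is the same interval for all $x\in C\setminus\N$. It contains $0$ and $m_C$, except when $C=\Z$ and $w$ is exceptional; then it contains $1$ and $m_\Z$.

\emph{Step 4: adding Riccati equations.} We have $g/g^*\in\cR$ as soon as each $I_C$ contains the orders of $g$ on $C\setminus\N$. These orders lie in $[-m_C^-,m_C^+]$, and in $[1,m_\Z^+]$ in the case just singled out. In both cases at most $m_C^++m_C^--|m_C|$ integers of this range are missing from $I_C$.

To add one of them, pick $e\in C\setminus\N$ and $R\in\cR$ with $\ord_eR$ at the relevant end of $J_e$. By (\ref{arrow}), one entry of the normalized pair of $(x-e)^{\pm1}R$ satisfies a Riccati equation over $K(\xi)$, and the other is a polynomial in it over $K(\xi)$. Adjoining the first entry keeps $\xi$ closed and extends $I_C$. In the end $g/g^*\in\cR$, and the size of $\xi$ is at most
\[
\sum_C(|m_C|+m_C)+\sum_C(m_C^++m_C^--|m_C|)=d.
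\]
Finally $1\in J_0$ because $\rho^*\in\cR$, so $xg/g^*\in\cR$ as well.
\end{proof}

\subsection{The lower bound}\label{sec:lower}

Each Taylor coefficient of $\psi_n$ at $t=0$ is a rational function of $n$ for large $n$. Hurwitz \cite{Hurwitz} showed that an algebraic differential equation restricts the denominators of the Taylor coefficients of its solutions. We use his recursion to count poles in $n$.

Put $W(x)=\Gamma(x+1)g(x)$ and $\phi(x)=W(x)/W(x-1)=x^2/\rho(x)$. In (\ref{Heine}) write $k_i=\lambda_i+n-i$, where $\lambda$ is a partition of length $\ell(\lambda)\le n$. Weyl's dimension formula and the hook-content formula \cite[Section I.3]{Macdonald} give
\begin{equation}\label{Z}
\tau_n=\mathrm{const}\cdot t^{\binom n2}Z_n(n,t),\qquad
Z_n(\nu,t)=\sum_{\ell(\lambda)\le n}\frac{t^{|\lambda|}}{\mathrm{hk}(\lambda)^2}\prod_{(i,j)\in\lambda}\phi(\nu+j-i),
\end{equation}
where $\mathrm{hk}(\lambda)$ is the product of the hook lengths. Such expansions are known; see \cite{OS,Dominici}. The coefficients of $Z_n$ are regular at $\nu=n$, since $\phi$ has no pole at a positive integer.

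Let $Z(\nu,t)\in\CC(\nu)[[t]]$ be the same sum over all partitions, and put
\[
\hat\psi=\vt^2\log Z(\nu,t)\qquad\text{or}\qquad \hat\psi=\nu+\vt\log\frac{Z(\nu+1,t)}{Z(\nu,t)}
\]
according as $\psi_n=a_n^2$ or $\psi_n=b_n$. By (\ref{tau}), $\hat\psi$ is the \emph{formal limit} of $\psi_n$: each fixed Taylor coefficient of $\psi_n$ is, for large $n$, the value at $\nu=n$ of the corresponding coefficient of $\hat\psi$. Formal limits respect sums, products and $\vt$. So if (\ref{relation}) holds for infinitely many $n$, then $F[\hat\psi]:=F(\nu,t,\hat\psi,\vt\hat\psi,\ldots)=0$.

Let $N$ be the least order of a relation that holds for infinitely many $n$. Let $N_0\le N$ be the least order of a relation for $\hat\psi$. The relations of order $N_0$ for $\hat\psi$ are the multiples of one irreducible polynomial $F_0$. If a relation holds for infinitely many $n$, so does one of its irreducible factors. Consequently
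\begin{equation}\label{alternative}
\text{either } N\ge N_0+1,\quad\text{or } \psi_n \text{ satisfies } F_0=0 \text{ for infinitely many } n.
\end{equation}
Write $F_0=F_0(\nu,t,T_0,\ldots,T_{N_0})$. The linearization
\[
\cL=\sum_{i=0}^{N_0}\frac{\partial F_0}{\partial T_i}[\hat\psi]\,\vt^i=t^\kappa\bigl(\Phi(\nu,\vt)+O(t)\bigr),\qquad \Phi\ne0,
\]
is non-zero because $F_0$ does not divide $\partial F_0/\partial T_{N_0}$. The polynomial $\Phi(\nu,\sigma)\in\CC(\nu)[\sigma]$ has at most $N_0$ roots $\sigma$, counted with multiplicity.

\begin{lemma}\label{lem:poles}
Fix $c\in\CC$, a sign $\pm$, $\iota\in\{0,1\}$ and $k,M\in\N$. For $l\in\N$ let $\cO$ be the ring of rational functions of $\nu$ that are regular at $\nu_0=c\pm l$. Suppose that for infinitely many $l$ we can write
\[
\hat\psi=\psi^\circ+\sum_{j\ge l-M}\eta_jt^j,\qquad \psi^\circ\in\cO[[t]],\qquad F_0[\psi^\circ]\in(\nu-\nu_0)^\iota\cO[[t]],
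\]
with $\ord_{\nu_0}\eta_j=\iota-k$ for some $j\le l+M$. Then $\Phi$ has at least $k$ roots in $\pm(\nu-c)+\Z$.
\end{lemma}

\begin{proof}
Let $\eta=\hat\psi-\psi^\circ$ and let $\cL^\circ$ be the linearization of $F_0$ at $\psi^\circ$. Its coefficients lie in $\cO[[t]]$ and agree with those of $\cL$ modulo $t^{l-M}$. Taylor's formula gives
\[
0=F_0[\psi^\circ]+\cL^\circ\eta+O(t^{2l-2M}).
\]
For large $l$ and $|j-l|\le M$, the coefficient of $t^{\kappa+j}$ shows that
\[
\Phi(\nu,j)\,\eta_j\in(\nu-\nu_0)^\iota\cO+\sum_{i<j}\cO\eta_i.
\]
By induction, $\ord_{\nu_0}\eta_j\ge\iota-\sum_{i=l-M}^j\ord_{\nu_0}\Phi(\nu,i)$. Hence
\[
\sum_{|i|\le M}\ord_{\nu_0}\Phi(\nu,l+i)\ge k.
\]
Write $\Phi=(\sigma-i\mp(\nu-c))^{k_i}\Phi_i$ with $k_i$ maximal. The point $(\nu_0,l+i)$ lies on the line $\sigma=i\pm(\nu-c)$, on which $\Phi_i$ has only finitely many zeros and poles. So for large $l$ the $i$th term of the sum is $k_i$.
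\end{proof}

\emph{The poles of $\hat\psi$.} Let $\omega(x)=\ord_xW$. Fix $c$ in a class $C$, and let $\omega_C$ be the value of $\omega$ far to the left in $C$; far to the right it is $0$. Take $\nu_0=c\pm l$ with $l$ large. Below, $O(1)$ means bounded independently of $l$.

A box $(i,j)$ contributes a zero or a pole at $\nu_0$ to $Z$ only if $j-i=\mp l+O(1)$. If $|\lambda|\le3l/2$, such a box lies in the first column (upper sign) or in the first row (lower sign). The product of the $\phi$'s along this column or row telescopes. So the term of $\lambda$ has order
\begin{equation}\label{orders}
-\omega(\nu_0-\ell(\lambda))\qquad\text{or}\qquad \omega(\nu_0+\lambda_1-1)-\omega_C
\end{equation}
at $\nu_0$, and the largest pole order among these terms is
\[
k_C^+=\max_C\omega\qquad\text{or}\qquad k_C^-=\omega_C-\min_C\omega.
\]
Suppose that $k_C^\pm>0$, and let $m$ be the least size of a partition attaining it. Then $m=l+O(1)$, and the only such partition of size $m$ is a single column or row. Thus the coefficient of $t^m$ in $Z$ has a pole of order $k_C^\pm$, the earlier coefficients have poles of lower order at most, and those below $t^{l-O(1)}$ are regular.

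The same is true of $\log Z$, because a product of two singular coefficients first occurs at $t^{2l-O(1)}$. For $Z(\nu+1,t)$ the index $m$ becomes $m\pm1$. So in the case of $b_n$ there is no cancellation at the smaller of the two indices. We can therefore apply Lemma \ref{lem:poles}, with $\iota=0$ and with a truncation of $\hat\psi$ as $\psi^\circ$. It gives $k_C^\pm$ roots of $\Phi$ in $\pm(\nu-c)+\Z$. These sets are disjoint for different classes or signs.

We have $\omega(x)=\ord_xg-1$ at the negative integers and $\omega(x)=\ord_xg$ elsewhere. It follows that $k_C^+=m_C^+$ and $k_C^-=m_C+m_C^-$ for $C\ne\Z$, whereas
\[
k_\Z^+=m_\Z^+-\delta_1,\qquad k_\Z^-=m_\Z+m_\Z^--\delta_2.
\]
Here $\delta_1=1$ if $m_\Z^+\ge1$, $\delta_2=1$ if $w$ is exceptional, and each is $0$ otherwise. Adding up the roots,
\begin{equation}\label{count}
N_0\ge d-\delta_1-\delta_2.
\end{equation}

\emph{Recovering $\delta_1$.} We claim that
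\begin{equation}\label{count2}
N\ge d-\delta_2.
\end{equation}
By (\ref{alternative}) and (\ref{count}) we may assume that $\delta_1=1$ and that $\psi_n$ satisfies $F_0=0$ for infinitely many $n$. For such an $n$ take $\nu_0=l=n$. Define $\psi^\circ$ like $\hat\psi$, but with $Z_n(\nu,t)$ and $Z_{n+1}(\nu+1,t)$ in place of $Z(\nu,t)$ and $Z(\nu+1,t)$. Then $\psi^\circ\in\cO[[t]]$, and its value at $\nu=n$ is exactly $\psi_n$. Hence $F_0[\psi^\circ]\in(\nu-n)\cO[[t]]$. Moreover
\[
\log(Z/Z_n)=(Z-Z_n)/Z_n+O(t^{2n+2}),
\]
and $Z-Z_n=O(t^{n+1})$ is the sum over $\ell(\lambda)>n$.

The maximum of $\omega$ on the negative integers is $m_\Z^+-1$. By (\ref{orders}), the least order at $\nu=n$ of a term of $Z-Z_n$ with $|\lambda|\le3n/2$ is therefore $1-m_\Z^+$. It is first attained by a single column of size $m=n+O(1)$. So the coefficient of $t^m$ in $\log(Z/Z_n)$ has order $1-m_\Z^+$, and the earlier ones have larger order. For $\log(Z/Z_{n+1})$ at $\nu+1$ the corresponding index is $m+1$. Thus the coefficient of $t^m$ in $\hat\psi-\psi^\circ$ has order $1-m_\Z^+$.

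Lemma \ref{lem:poles} with $\iota=1$ now gives $m_\Z^+$ roots in $\nu+\Z$, one more than before. This proves (\ref{count2}), and with it Theorem \ref{thm:order} for all weights that are not exceptional.

\subsection{The exceptional case with $\beta_j=1$}\label{sec:exc}

Let $w$ be exceptional, so that $\delta_1=\delta_2=1$. The formal limit can now lose two orders: for $t^k/(k!)^2$ one has $Z=e^t$. To recover the second one we move the lattice to $\N+\eps$ and compute modulo $\eps^2$.

The function $\rho^*$ has a double zero at $0$, so multiplication by it still removes the first atom. The closing conditions of Section \ref{sec:system} and the translation in Step 3 therefore remain valid. The other arguments behind Proposition \ref{prop:upper} are algebraic identities. They hold over $\CC[\eps]/(\eps^2)$, with ``non-zero'' read as ``invertible'', and the common factor $t^\eps$ of the masses cancels from the normalized pairs. We obtain a family $\xi^\eps$ of at most $d$ sequences, together with rational formulas \emph{not involving $\eps$} for $\vt\xi^\eps$ and for the recurrence coefficients of $w$ and $xw$ on $\N+\eps$. Let $\xi$ be this family at $\eps=0$.

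On $\N$ the weight $xw(x)$ is $t$ times a translate of the weight (\ref{weight}) built from $g(x+1)$. That weight has the same $d$ and is not exceptional, so Theorem \ref{thm:order} is known for it. It follows that $\xi$ has exactly $d$ members, and that no non-zero polynomial in $n,t,\xi$ vanishes for infinitely many $n$. Indeed, otherwise $\xi$ would lie, for infinitely many $n$, on an irreducible variety of dimension less than $d$ over $\CC(n,t)$. Any $d$ rational functions on it are dependent, and this would give a relation of order $d-1$ for $xw$.

Identify sequences that agree for large $n$. Then $K=\CC(n,t)(\xi)$ is a purely transcendental differential field containing $\psi=(\psi_n)$. A relation that holds for infinitely many $n$ holds in $K$. So $N$ is the transcendence degree of $\CC(n,t)(\psi,\vt\psi,\ldots)$ over $\CC(n,t)$. For $A\in K$ define a sequence $DA$ by
\[
A(n,t,\xi^\eps)=A(n,t,\xi)+\eps\,DA.
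\]
Then $D$ is a derivation that vanishes on $\CC(n,t)$ and commutes with $\vt$, and $\psi+\eps D\psi$ is the recurrence coefficient on $\N+\eps$.

Moving the lattice multiplies (\ref{Z}) by $t^{n\eps}$ and a constant, and it replaces $\phi(x)$ by $x^2/\rho(x+\eps)$. Hence $D\psi$ has a formal limit $\dot\psi$, where
\[
\dot\psi=\nu^2(1/\rho)'(\nu)\,t+O(t^2)\quad\text{for }a_n^2,\qquad \dot\psi=1+O(t)\quad\text{for }b_n.
\]
The displayed terms are non-zero, since $\rho(0)=0$ and so $\rho$ is not constant.

Suppose first that $\cL\dot\psi=0$. Then $\Phi$ has the root $1$ or $0$, which was not counted in Section \ref{sec:lower}. Both (\ref{count}) and (\ref{count2}) improve by one, and $N\ge d$.

Suppose now that $\cL\dot\psi\ne0$. Put $s=F_0[\psi]\in K$. Its formal limit is $0$, while that of $Ds$ is $\cL\dot\psi$. In particular $s\ne0$. Put $\zeta=\vt s/s$. We shall show that
\[
\psi,\ \vt\psi,\ \ldots,\ \vt^{N_0-1}\psi,\ s,\ \zeta
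\]
are algebraically independent over $\CC(n,t)$. By (\ref{count}) this gives $N\ge N_0+2\ge d$.

Fix a non-principal ultrafilter on $\N$. For a sequence $A$ let $\val A\in\Z\cup\{\pm\infty\}$ be the limit of $\ord_{t=0}A_n$ along it. The elements of $K$ with $\val>-\infty$ form a valuation ring, whose maximal ideal is given by $\val=+\infty$. A sequence with a non-zero formal limit has finite $\val$. By the minimality of $N_0$, the elements $T_i=\vt^i\psi$, $i<N_0$, are thus independent, and the valuation is trivial on the field $L$ that they generate over $\CC(n,t)$. Since $s\neq0$ and $\val s=+\infty$, the element $s$ is transcendental over $L$.

Each $\zeta_n$ is a power series with constant term $\ord_{t=0}s_n$. So $\val\zeta=0$. We also have
\begin{equation}\label{unit}
s\,D\zeta=Ds\cdot\Bigl(\frac{\vt Ds}{Ds}-\zeta\Bigr).
\end{equation}
The bracket has constant term $\ord_{t=0}(Ds)_n-\ord_{t=0}s_n$, which is non-zero for large $n$. Hence $\val(s\,D\zeta)$ is finite.

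Assume that $\zeta$ is algebraic over $L(s)$. The valuation on $L(s,\zeta)$ is then induced by an embedding into the Puiseux series in $s$ over $\overline L$, and the series of $\zeta$ has no negative powers. The derivatives $\partial\zeta/\partial T_i$ and $\partial\zeta/\partial s$ lie in $L(s,\zeta)$ and are computed term by term. So $s\,\partial\zeta/\partial T_i$ and $s\,\partial\zeta/\partial s$ contain only positive powers of $s$ and have $\val=+\infty$. The $DT_i$ and $Ds$ are sequences of power series. Therefore
\[
s\,D\zeta=\sum_{i<N_0}s\frac{\partial\zeta}{\partial T_i}\,DT_i+s\frac{\partial\zeta}{\partial s}\,Ds
\]
has $\val=+\infty$, contrary to (\ref{unit}). This completes the proof of Theorem \ref{thm:order}.\qed

\subsection{Initial conditions and other lattices}\label{sec:initial}

For $n=0$ one has $y_j=0$, and (\ref{FST}) becomes the linear system that Suzuki \cite{Suzuki} solved by ${}_pF_q$ functions. Determinant solutions of another kind, for $r=0$, were constructed by Mano and Tsuda \cite{MT}. The choice of lattice enters only through the solution $f$ of (\ref{hyp}), since $\tau_n=\tau_n[f]=\det(\vt^{i+j}f)_{i,j=0}^{n-1}$. The Galois group therefore connects the different lattices.

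\begin{theorem}\label{thm:multi}
Suppose that $G^0$ acts irreducibly on $\cV$, as it does under the conditions of Theorem \ref{thm:Katz}. Then Theorem \ref{thm:order} holds on every multi-lattice, with $d=2q$.
\end{theorem}

\begin{proof}
Theorem \ref{thm:system} gives a relation of order $2q$. Suppose that one of lower order holds for an infinite set of $n$. Clearing denominators turns it, for each such $n$, into a homogeneous differential polynomial in $f$ over $\CC[t]$. The common zeros form a non-empty, closed, $G$-stable subset $\mathcal S$ of $\mathbb P(\cV)$.

The monodromy around $t=0$ belongs to $G$. It normalizes a Borel subgroup $B$ of $G^0$, because every automorphism of $G^0$ fixes one \cite[Th.~7.2]{Steinberg}. By irreducibility $B$ fixes exactly one line in $\cV$. This line lies in $\mathcal S$ by Borel's fixed point theorem, and by uniqueness it is an eigenline of the monodromy.

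The $e_j$ are distinct modulo $\Z$, so the eigenlines correspond to the single lattices $e_j+\N$. The relation thus holds on one of these. But that is a translate of the lattice $\N$, with upper parameters $\alpha_i+e_j$ and lower parameters $1+e_j-e_l$, $l\ne j$. No upper parameter differs from a lower one by an integer, which contradicts Theorem \ref{thm:order}.
\end{proof}

\begin{remark}
Some hypothesis is needed. For $p=0$, $q=1$, $\beta_1=1/2$ and $s_0=s_1$ one has $a_n^2=n\sqrt t/2$ and $b_n=n/2+\sqrt t$ \cite{SVA}.
\end{remark}

For a fixed $n$ the coefficient $b_n$ is rational in $t$ and $\vt f/f,\ldots,\vt^qf/f$. So for $q=2$ it satisfies a second order equation, and one may ask whether this is a Painlev\'e equation in disguise. Let $\KK$ be the algebraic closure of $\CC(t)$.

\begin{theorem}\label{thm:fixed}
Let $q\ge2$, suppose that $G\supset SL(\cV)$, and fix $n\ge0$. Let $(X,Y)$ solve a Hamiltonian system with one degree of freedom whose Hamiltonian is rational over $\KK$. Then $b_n$ is not algebraic over $\KK(X,Y)$.
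\end{theorem}

\begin{proof}
The group $G^0$, which is the Galois group over $\KK$, is transitive on $\cV\setminus\{0\}$. So $\tau_m[\tilde f]\not\equiv0$ for all $m$ and all $\tilde f\ne0$. If $G^0$ fixed $b_n$, we would have $\tau_{n+1}[\tilde f]/\tau_n[\tilde f]=c(\tilde f)h_n$. Here $c$ would be regular, zero-free and homogeneous of degree one on $\cV\setminus\{0\}$, which is impossible.

The stabilizer of the line $\CC f$ fixes $b_n$ and is a maximal subgroup of $G^0$. By the Galois correspondence, $b_n$ and its derivatives generate over $\KK$ the field $L=\KK(f_1,\ldots,f_q)$, where $f_i=\vt^if/f$. It has transcendence degree $q$.

If $b_n$ is algebraic over $\KK(X,Y)$, it follows that $q=2$ and that $X,Y$ are independent over $\KK$ and algebraic over $L$. The Jacobian $J=\partial(X,Y)/\partial(f_1,f_2)$ is then non-zero and algebraic over $L$. Write (\ref{hyp}) as $\vt^3f=A_2\vt^2f+A_1\vt f+A_0f$, so that
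\[
\vt f_1=f_2-f_1^2,\qquad \vt f_2=A_2f_2+A_1f_1+A_0-f_1f_2.
\]
This vector field has divergence $A_2-3f_1$, while a Hamiltonian one has divergence zero. Hence $\vt\log J=3f_1-A_2$. So $J$ is a constant multiple of $f^3/\Delta$, where $\Delta$ is the $\vt$-Wronskian of a basis of $\cV$. But $f^3/\Delta$ has an infinite orbit under the stabilizer of $\CC f$ in $SL(\cV)$, so it is not algebraic over $L$.
\end{proof}

Each of the six Painlev\'e equations is a Hamiltonian system of this kind \cite{Okamoto}, also after an algebraic change of $t$. By Theorem \ref{thm:Katz}, the weight $t^k/(k!)^3$ satisfies the hypothesis on $G$.

\section{Discussion}

For the lattice $\N$ the situation is now as follows.

\begin{enumerate}
\item No $\alpha_i-\beta_j$ is an integer.
\begin{enumerate}
\item For $q=0$ we have the Charlier and Meixner weights, and $d=0$.
\item For $q=1$ we recover P$_{\rm III}$, P$_{\rm V}$ and P$_{\rm VI}$, known from \cite{FVA,BFVA,FVAMeixner,FVAVI}. The order two cannot be lowered.
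\item For $q\ge2$ the system is (\ref{FST}), and its order $2q$ cannot be lowered. This covers all weights $t^k/((\beta_1)_k\cdots(\beta_q)_kk!)$. By Corollary \ref{cor}, a rational discrete system for these coefficients also needs at least $2q$ components.
\end{enumerate}
\item Some $\alpha_i-\beta_j$ is an integer.
\begin{enumerate}
\item The order drops to $d<2q$. A system of that order consists of the reduced system (\ref{FST}) for the reference weight, followed by $d-2q^*$ Riccati equations. For example, $(\alpha)_kt^k/(k!)^2$ has $d=1$ for $\alpha=2,3,\ldots$.
\item A second order equation suffices exactly when $d\le2$. The system is then one of P$_{\rm III}$, P$_{\rm V}$, P$_{\rm VI}$, or consists of at most two Riccati equations.
\end{enumerate}
\end{enumerate}

On multi-lattices the upper bound $2q$ always holds, but we have proved it to be exact only when $G^0$ is irreducible. In the remaining cases the order can depend on the constants $s_j$, as $\beta_1=1/2$ shows, and we have not determined it.

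\end{document}
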